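\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Km}{\mathrm{Km}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Transversality of Nikulin configurations]{Transversality of Nikulin configurations on Kummer surfaces, Seshadri curves and Lagrangian immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14J28; Secondary: 14C20, 14J29, 14K12}

\begin{abstract}
On the Kummer surface of an Abelian surface with a polarization of square $k(k+1)$, Roulleau and Sarti found a second Nikulin configuration by exchanging one exceptional curve $A$ for a smooth rational curve $A'$. They raised the problem of whether $A$ and $A'$ meet transversally, which is an instance of a conjecture stated by Bryan, Oberdieck, Pandharipande and Yin. We solve it for every $k$: the intersection is transversal on the general surface. We obtain the same result for the curves attached to Pell equations when the fundamental solution is small, which includes classes of arbitrary divisibility. In these cases the curve computing the Seshadri constant has an ordinary singularity, and the associated bi-double cover is a smooth surface with a Lagrangian immersion into an Abelian fourfold.
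\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Sixteen disjoint smooth rational curves on a K3 surface form a \emph{Nikulin configuration}. By \cite{Nikulin}, they are the exceptional curves of a Kummer construction, and one surface can carry many such configurations. For the Jacobian of a genus $2$ curve, projection from a node of the Kummer quartic exchanges the curve $A$ above that node with another curve $A'$, and keeps the other fifteen. The curves $A$ and $A'$ cross at six distinct points, which correspond to the Weierstrass points.

Roulleau and Sarti extended this example to other polarizations. Let $B$ be an Abelian surface with $\NS(B)=\ZZ H$, where $H$ is ample and $H^2=2d$. Let $L$ be the corresponding class on $X=\Km(B)$, so that $L^2=4d$, and let $A$ be the exceptional curve above the origin. Suppose that $\alpha^2-2d\beta^2=1$ has a fundamental solution with $\beta$ even, and write it as $(2k+1,2c)$. Then
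\begin{equation}\label{eq:pell}
k(k+1)=2dc^2 .
\end{equation}
By \cite[Theorem 1]{RS1} for $c=1$, and \cite[Theorem 1]{RS2} in general, the class
\[
A'=2cL-(2k+1)A
\]
is that of a smooth rational curve. It is disjoint from the other fifteen exceptional curves, so it gives a second Nikulin configuration, and $AA'=4k+2$.

How do $A$ and $A'$ meet? This problem is posed for $c=1$ in \cite[Section 4.1]{RS1}. It is explained there that transversality is what the conjecture of \cite[Section 5]{BOPY} on hyperelliptic curves in generic Abelian surfaces predicts. The cases recorded there as known are $k=1$ and, by the computations of \cite{RRS}, $k=2$. Singular hyperelliptic curves for $d\le15$ have since been studied in \cite{BGS}. Our main result is the following, where $\mathcal A_{1,d}$ is the moduli space of $(1,d)$-polarized Abelian surfaces.

\begin{thm}\label{thm:main}
Let $k,c,d$ be positive integers satisfying \eqref{eq:pell}. Suppose that
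\begin{itemize}
\item[a)] $c^2$ is a proper divisor of $k$ or of $k+1$, or
\item[b)] $k\ge4c^2$.
\end{itemize}
Then $(2k+1,2c)$ is the fundamental solution. Moreover there is a dense Zariski open set $U\subset\mathcal A_{1,d}$ such that, for every $(B,H)\in U$ of Picard number one, the curves $A$ and $A'$ meet transversally in $4k+2$ points.
\end{thm}

Condition a) always holds when $c=1$, so the problem of \cite{RS1} is solved for all $k$. For any fixed $c$, condition b) leaves out only finitely many $k$. We do not treat the degrees for which the fundamental solution is large, nor the conjecture of \cite{BOPY} in general. The first degree not covered for which $A'$ exists is $d=5$.

The curve $A'$ comes from a curve $\Gamma\subset B$ which is known in another context. By the work of Bauer and Szemberg \cite{BS}, \cite[Theorem 6.1]{Bauer}, it is the curve that computes the Seshadri constant of $H$. Its class and its multiplicity are determined there. We determine its singularity and its genus.

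\begin{thm}\label{thm:gamma}
For $(B,H)$ as in Theorem \ref{thm:main}, the curve $\Gamma$ is hyperelliptic of geometric genus exactly $2k$. Its only singularity is an ordinary point of multiplicity $4k+2$.
\end{thm}

Let $B'$ be the Abelian surface of the second configuration. The two Kummer structures define a bi-double cover of $X$, whose image in $B\times B'$ is Lagrangian by a construction of Bogomolov and Tschinkel \cite{BT}. For $k=2$ one finds Schoen surfaces. In \cite[Section 4.2]{RS1}, the smoothness of this cover is conditional on transversality. We obtain:

\begin{thm}\label{thm:lag}
For $(B,H)$ as in Theorem \ref{thm:main}, the bi-double cover is smooth. Its minimal model $Z$ has
\[
q=4,\qquad \chi(\mathcal O_Z)=k,\qquad K_Z^2=8k,
\]
and $Z\to B\times B'$ is a Lagrangian immersion. In particular $\Omega_Z$ is globally generated and $K_Z$ is ample. Such surfaces exist for every $k\geq1$, and the number of their deformation classes with a given $k$ is unbounded as $k$ varies.
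\end{thm}

Let us describe the method. The class of $A'$ is very divisible modulo $A$, and we do not degenerate $A'$ itself. We construct instead one of its lifts under multiplication by $2$ on $B$. We start from a special Abelian surface on which $cH$ is a combination of two or three elliptic curves. On its Kummer surface we build a tree of rational curves, alternately attaching components and smoothing.

Specializing to Kummer surfaces of non-simple Abelian surfaces goes back to Mori and Mukai \cite{MM}. Deforming trees of rational curves is a technique of Chen \cite{Chen}, Bogomolov, Hassett and Tschinkel \cite{BHT}, and Li and Liedtke \cite{LL}; see \cite{CGL} for lattice-polarized surfaces. The new ingredient is the choice of the surfaces and of the trees. It reaches the prescribed class without leaving the three-dimensional Kummer family.

Section \ref{sec:trees} contains the construction of the trees. In Section \ref{sec:proof} we find the special Abelian surfaces and prove Theorem \ref{thm:main}. Theorems \ref{thm:gamma} and \ref{thm:lag} are deduced in Section \ref{sec:appl}.

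\section{Trees of rational curves on Kummer surfaces}\label{sec:trees}

\subsection{The rational curves attached to an elliptic curve}

In this section $B$ is any Abelian surface. Let $\sigma:\tilde B\to B$ be the blow-up of $B[2]$ and let $\rho:\tilde B\to X=\Km(B)$ be the quotient by $-1$. We denote by $A_p$, for $p\in B[2]$, the exceptional curves on $X$, and we put
\[
\cC=\sum_{p\in B[2]}A_p,\qquad A=A_0 .
\]
For $x\in H^2(B,\ZZ)$ let $\bar x=\rho_*\sigma^*x$. Then $\bar x\bar y=2xy$ and $\bar xA_p=0$. In the notation of the Introduction, $L=\bar H$.

Elliptic curves in $B$ will always contain the origin. Let $E$ be one of them. It has four translates by $2$-torsion points. Each is stable under $-1$ and contains four points of $B[2]$. The image in $X$ of such a translate $E'$ is a smooth rational curve of class
\begin{equation}\label{eq:comp}
\tfrac12\Bigl(\bar E-\sum_{p\in E'\cap B[2]}A_p\Bigr).
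\end{equation}
These four curves are disjoint. We call their sum $R_E$, so that $R_E\equiv2\bar E-\frac12\cC$.

Translates of distinct elliptic curves are nowhere tangent. This gives two facts that we use throughout:
\begin{itemize}
\item $R_E$ meets each $A_p$ transversally, at the single point given by the tangent direction of $E$;
\item if $E\ne F$, then $R_E$ and $R_F$ meet transversally, and only outside $\cC$.
\end{itemize}

\subsection{Grafting and deforming trees}

A \emph{tree} on $X$ is an unramified morphism $f:T\to X$, where $T$ is a connected projective nodal curve of arithmetic genus $0$. Thus every component is immersed, and the two branches at a node have distinct tangent directions. Several components may have the same image. We say that $f$ has \emph{type} $(M,k)$, with $M\in\NS(B)$ and $k\in\ZZ$, if
\[
f_*T\equiv\tfrac12\Bigl(\bar M-\sum m_pA_p\Bigr)\quad\text{with}\quad\sum m_p=4k+2 .
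\]
In that case
\begin{equation}\label{eq:deg}
\deg f^*\cC=4k+2,\qquad \deg f^*R_E=2ME-2k-1 .
\end{equation}
We say that $f$ is \emph{transverse} to a curve $D$ if the scheme $f^{-1}(D)$ is finite and reduced. It then contains no node of $T$.

Suppose that $f$ is transverse to $R_E$. At each point $x\in f^{-1}(R_E)$, attach to $T$ a new copy of the component of $R_E$ through $f(x)$. We call this operation \emph{grafting along $E$}.

\begin{lem}\label{lem:graft}
Grafting along $E$ turns a tree of type $(M,k)$ into a tree of type $(M+mE,\,k+m)$, where $m=2ME-2k-1$.
\end{lem}

\begin{proof}
The new map is unramified by transversality. By \eqref{eq:deg} we have added $m$ components, each with a class of the form \eqref{eq:comp}.
\end{proof}

Part a) of the next lemma is standard, see \cite[Section 4]{BHT}. We recall the argument because it also gives part b).

\begin{lem}\label{lem:deform}
Let $(B_t)_{t\in S}$ be a family of Abelian surfaces over a polydisc. Let $f_0:T_0\to X_0=\Km(B_0)$ be a tree of type $(M,k)$, and suppose that $M$ stays algebraic over $S$.
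\begin{itemize}
\item[a)] After shrinking $S$, the tree $f_0$ extends to a family of trees $f_t:T_t\to\Km(B_t)$ of type $(M,k)$.
\item[b)] Let $S$ be a disc. Let $x$ be a node of $T_0$, and let $T'$ be one of the two subtrees into which it cuts $T_0$. If the class of $f_{0*}T'$ does not stay of type $(1,1)$ to first order, then the total space $\mathcal T$ of the curves $T_t$ is smooth at $x$.
\end{itemize}
\end{lem}

\begin{proof}
a) Let $\mathcal K$ be the Kuranishi space of $X_0$, which is smooth of dimension $20$. Let $\mathcal D\to\mathcal K$ be the germ of deformations of $f_0$ as a stable map to the fibres. As $f_0$ is unramified and $K_{X_0}=0$, its normal sheaf is the line bundle $N=\omega_{T_0}$. The relative tangent space of $\mathcal D$ is $H^0(N)=0$, and the obstructions lie in $H^1(N)\simeq\CC$. Hence $\mathcal D$ is a closed subgerm of $\mathcal K$ of dimension at least $19$.

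Its support lies in the locus where the non-zero class $f_{0*}T_0$ has type $(1,1)$. That locus is a smooth hypersurface, so it is equal to $\mathcal D$. The classes $\bar M$ and $A_p$ stay algebraic over $S$. Therefore $S\to\mathcal K$ factors through $\mathcal D$. Being unramified is an open condition, and a) follows.

b) Near $x$, the space $\mathcal T$ has an equation $uv=g(t)$. Suppose that $g'(0)=0$. Then the node persists over $\CC[t]/(t^2)$, and separating its branches gives a deformation of $f_0|_{T'}$ over that ring. By the proof of a), the deformation space of $f_0|_{T'}$ is the smooth hypersurface where its class has type $(1,1)$. This contradicts the hypothesis. So $g'(0)\neq0$.
\end{proof}

\subsection{Construction of trees transverse to the Nikulin configuration}

Let $E_0\ne E_1$ be elliptic curves on an Abelian surface $B_0$, and let $\kappa\in\{0,-1\}$. Put
\begin{equation}\label{eq:first}
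m=2E_0E_1-2\kappa-1,\qquad M'=E_0+mE_1,\qquad k'=\kappa+m .
\end{equation}
This subsection is devoted to the following statement.

\begin{prop}\label{prop:tree}
Let $(B_t)$ be a deformation of $B_0$ over a disc. Suppose that $M'$ stays algebraic, and that $E_1$ does not stay of type $(1,1)$ to first order.
\begin{itemize}
\item[a)] For small $t\ne0$, there is a tree $f_t:\PP^1\to\Km(B_t)$ of type $(M',k')$ which is transverse to $\cC$.
\item[b)] Suppose moreover that an elliptic curve $E_2\ne E_0,E_1$ deforms with $B_t$. Put $n=2M'E_2-2k'-1$. Then for small $t\neq0$ there is a tree on $\Km(B_t)$ of type $(M'+nE_2,\,k'+n)$ which is transverse to $\cC$.
\end{itemize}
\end{prop}

\begin{proof}
\textbf{Proof of a).} Choose a component $R$ of $R_{E_0}$. It meets four of the curves $A_p$. Choose $1-2\kappa$ of these, indexed by a set $I$. By \eqref{eq:comp}, the curve
\[
R+\sum_{p\in I}A_p
\]
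is a tree with $\sum m_p=4-2|I|=4\kappa+2$. So it has type $(E_0,\kappa)$. It is transverse to $R_{E_1}$. Grafting along $E_1$ gives a tree $f_0:T_0\to X_0$ of type $(M',k')$, with $m$ grafted components. Each $A_p$ with $p\in I$ now carries two nodes: one with $R$, and one with a grafted component. Let $f_t:T_t\to \Km(B_t)$ be the family given by Lemma \ref{lem:deform} a).

Take a node of $T_0$, and let $T'$ be the subtree on the side not containing $R$. It contains $j\ge1$ grafted components. Its class is therefore $\frac j2\bar E_1$ modulo the classes $A_p$, and this does not stay of type $(1,1)$ to first order. By Lemma \ref{lem:deform} b), the surface $\mathcal T$ is smooth. Hence $T_t\simeq\PP^1$ for small $t\ne0$.

Let $\Sigma$ be the set of smooth points of $T_0$ which lie on $R$ or on a grafted component, and which are mapped to $\cC$. Each of these $m+1$ components has four points above $\cC$. Altogether $2|I|$ of those points are nodes. Thus
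\[
|\Sigma|=4(m+1)-2|I|=4k'+2 .
\]
At each point of $\Sigma$, the map $f_0$ crosses $\cC$ transversally. So $\Sigma$ deforms to $4k'+2$ isolated reduced points of $f_t^{-1}(\cC)$. Since $T_t$ is irreducible, $f_t^{-1}(\cC)$ is finite. Its length is $4k'+2$ by \eqref{eq:deg}, so it has no other point.

\textbf{Proof of b).} We show that $f_t$ is transverse to $\cC+R_{E_2}$. The points of $\Sigma$ are mapped to the tangent directions of $E_0$ and $E_1$, which are not on $R_{E_2}$. Hence $f_t^{-1}(\cC)$ and $f_t^{-1}(R_{E_2})$ are disjoint for small $t\neq0$.

The curve $R_{E_2}$ may pass through images of nodes of $T_0$, so we argue on the total space. Let $W\subset\mathcal T$ be the inverse image of the family of curves $R_{E_2}$. Each component of $T_0$, taken separately, is transverse to $R_{E_2}$. So $W$ is finite over the disc, and a local equation of $W$ has non-zero differential at every point of $W\cap T_0$. Thus $W$ is a smooth curve near $T_0$. It is then \'etale over a small punctured disc, which means that $f_t$ is transverse to $R_{E_2}$.

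Now graft $f_t$ along $E_2$. The new nodes are not above $\cC$, and the new components are transverse to $\cC$. The type is given by Lemma \ref{lem:graft}.
\end{proof}

\section{The intersection of the two Nikulin configurations}\label{sec:proof}

From now on $k,c,d$ satisfy the hypotheses of Theorem \ref{thm:main}. In case a) we have $2d\ge2k\ge k+1>c^2$, and in case b) we have $2d\ge4(k+1)>c^2$. Let $(\alpha_0,\beta_0)$ be the fundamental solution of $\alpha^2-2d\beta^2=1$. Any other positive solution has $\beta\ge2\alpha_0\beta_0>2\sqrt{2d}>2c$. So $(2k+1,2c)$ is fundamental, which is the first assertion of the theorem.

\subsection{Some special Abelian surfaces}

We shall prove:

\begin{prop}\label{prop:exists}
There is a $(1,d)$-polarized Abelian surface $(B,H)$ whose Kummer surface carries a tree of type $(cH,k)$ transverse to $\cC$.
\end{prop}

The surfaces will be given by their N\'eron--Severi lattices, through the following well-known facts.

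\begin{lem}\label{lem:lattice}
Let $\Lambda$ be an even lattice of signature $(1,1)$ or $(1,2)$, and let $H\in\Lambda$ with $H^2>0$. There is an Abelian surface $B_0$ with $\NS(B_0)=\Lambda$ and $H$ ample. Moreover:
\begin{itemize}
\item[a)] every primitive $E\in\Lambda$ with $E^2=0$ and $EH>0$ is the class of an elliptic curve;
\item[b)] if $\Lambda'\subset\Lambda$ is a sublattice containing $H$, and $x\in\Lambda$ is not in $\Lambda'\otimes\QQ$, then there is a deformation of $B_0$ over a disc along which $\Lambda'$ stays algebraic, while $x$ does not stay of type $(1,1)$ to first order.
\end{itemize}
\end{lem}

\begin{proof}
The second cohomology lattice of a complex $2$-torus is a sum of three hyperbolic planes, with standard bases $u_i,v_i$. If $(s_i)$ is a basis of $\Lambda$, the map
\[
s_i\mapsto u_i+\tfrac12s_i^2\,v_i+\sum_{j<i}(s_is_j)\,v_j
\]
is a primitive embedding. Take a very general period in $\Lambda^\perp$. By the surjectivity of the period map for tori \cite{Shioda}, it gives $B_0$. Changing the sign of the embedding if necessary, $H$ is ample. For a), see \cite{Kani}. For b), local Torelli shows that the locus where $\Lambda'$ stays algebraic is smooth, with tangent space $\Lambda'^\perp\cap H^{1,1}(B_0)$. The class $x$ is not orthogonal to that space.
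\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exists}]
\textbf{Suppose that $2c$ divides $k$ or $k+1$.} Choose $\kappa\in\{0,-1\}$ such that $2c$ divides $k+\kappa+1$, and put $m=k-\kappa$. Let $\Lambda$ be the lattice with basis $E_1,H$ and
\[
E_1^2=0,\qquad E_1H=\frac{k+\kappa+1}{2c},\qquad H^2=2d .
\]
Put $E_0=cH-mE_1$. Since $\kappa(\kappa+1)=0$, we have
\[
E_0^2=k(k+1)-(k-\kappa)(k+\kappa+1)=0 .
\]
The class $E_0$ is primitive, because $m\equiv-2\kappa-1=\pm1\pmod c$. Also $2E_0E_1=k+\kappa+1$, so that $E_0H>0$ and \eqref{eq:first} holds with $M'=cH$ and $k'=k$. Apply Lemma \ref{lem:lattice} with $\Lambda'=\ZZ H$ and $x=E_1$. Proposition \ref{prop:tree} a) gives the required tree.

\textbf{Suppose that $2c$ divides neither $k$ nor $k+1$.} Put $\kappa=0$ if $k$ is even and $\kappa=-1$ if $k$ is odd. Then $k+\kappa+1$ is the odd one among $k$ and $k+1$. Let $m$ be the odd integer defined by
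\[
0<m<2c,\qquad k+\kappa+1+m\equiv0\pmod{2c},
\]
and put $k'=\kappa+m$ and $n=k-k'$. Modulo $c$ we have $k'\equiv-k-1$, hence
\begin{equation}\label{eq:cong}
k'(k'+1)\equiv0,\qquad n\equiv-2k'-1,\qquad n^2\equiv1 .
\end{equation}
Consider the rational quadratic space with a basis of isotropic vectors $E_0,E_1,E_2$ and the following integral products:
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|}
\hline
 & E_0E_1 & E_1E_2 & E_0E_2\\ \hline
k\text{ even} & \frac12(m+1) & \frac12(m+1) & \frac12(k+1-m^2)\\ \hline
k\text{ odd} & \frac12(m-1) & c-\frac12(m-1) & \frac12\bigl(k-m(2c-m)\bigr)\\ \hline
\end{array}
\]

\emph{These products are positive.} If $k$ is odd, then $m\ne1$ because $2c\nmid k+1$. Together with $m<2c$, this settles the first two columns. The last column is positive under hypothesis b). Under hypothesis a), note that an even multiple of $c^2$ is a multiple of $2c$. So it is the odd number $k+\kappa+1$ which has $c^2$ as a proper divisor. Then $m=c$, and in both rows $2E_0E_2=k+\kappa+1-c^2>0$.

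The Gram matrix thus has trace zero and positive determinant, so the signature is $(1,2)$. Put
\[
M'=E_0+mE_1,\qquad M=M'+nE_2,\qquad H=M/c .
\]
In both rows we find
\begin{equation}\label{eq:rel}
2E_0E_1=m+2\kappa+1,\qquad 2M'E_2=k+k'+1 .
\end{equation}
It follows that $M'^2=k'(k'+1)$ and
\[
M^2=k'(k'+1)+(k-k')(k+k'+1)=k(k+1),
\]
so $H^2=2d$. It also follows that $n=2M'E_2-2k'-1$. This is positive, since $M'E_2\ge m+1$. In particular $HE_i>0$ for all $i$.

\emph{The lattice $\Lambda$ with basis $E_1,E_2,H$ is even.} We must check that $c$ divides $ME_2$ and $ME_1$. For $ME_2=M'E_2$, this follows from \eqref{eq:rel} and the choice of $m$. Next, $ME_1=E_0E_1+nE_1E_2$. Using \eqref{eq:cong}, we get modulo $c$
\begin{align*}
ME_1&\equiv\tfrac{k'+1}{2}(1+n)\equiv-k'(k'+1)\equiv0&&\text{if $k$ is even},\\
ME_1&\equiv\tfrac{k'}{2}(1-n)\equiv k'(k'+1)\equiv0&&\text{if $k$ is odd}.
\end{align*}
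The vector $E_0=cH-mE_1-nE_2$ is primitive in $\Lambda$, because $n$ is prime to $c$.

Apply Lemma \ref{lem:lattice} with $\Lambda'=\ZZ H+\ZZ E_2$ and $x=E_1$. We obtain a surface $B_0$ with three distinct elliptic curves $E_0,E_1,E_2$. We also obtain a deformation along which $H$, $E_2$ and $M'=cH-nE_2$ stay algebraic. The elliptic curve $E_2$ deforms with its class. By \eqref{eq:rel}, our integers $m,k',n$ are those of Proposition \ref{prop:tree}. Part b) of that proposition gives a tree of type $(cH,k)$ transverse to $\cC$.

In both cases $H$ is primitive, so it is a polarization of type $(1,d)$.
\end{proof}

\subsection{From the tree to the curve $A'$}

\begin{lem}\label{lem:descent}
Suppose that $\NS(B)=\ZZ H$ and that $X$ carries a tree $f:T\to X$ of type $(cH,k)$ transverse to $\cC$. Then $A'$ meets $A$ transversally.
\end{lem}

\begin{proof}
Let $Y$ be obtained from $X$ by contracting the fifteen curves $A_p$ with $p\ne0$. The curves $A$ and $A'$ lie in its smooth locus, and $L$ descends to it. Multiplication by $2$ identifies $\tilde B/B[2]$ with the blow-up of $B$ at the origin. Dividing by $-1$, we obtain a finite morphism $\mu:X\to Y$ of degree $16$, with
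\[
\mu^*A=\cC,\qquad\mu_*A_p=A,\qquad\mu^*L\equiv4L,\qquad\mu_*L\equiv4L .
\]
The effective cycle $\mu_*f_*T$ is therefore numerically equivalent to
\[
\tfrac12\bigl(4cL-(4k+2)A\bigr)=A' .
\]
As $A'$ is irreducible and $A'^2<0$, this cycle contains $A'$. What remains is effective and numerically trivial, hence zero. The map $\mu\circ f$ contracts no component. So $T$ is irreducible and $\mu\circ f$ is birational onto $A'$. It is an isomorphism because $A'$ is smooth. It identifies the scheme $A\cap A'$ with $f^{-1}(\cC)$, which is reduced.
\end{proof}

For $B$ of Picard number one, put $\tilde\Gamma=\rho^*A'$ and $\Gamma=\sigma(\tilde\Gamma)$. The curve $\Gamma$ is irreducible, since $B$ contains no rational curve. Let $e\subset\tilde B$ be the exceptional curve above the origin. Then
\[
\tilde\Gamma\equiv4c\,\sigma^*H-(4k+2)e .
\]
So $\Gamma\equiv4cH$, and $\Gamma$ has multiplicity $4k+2$ at the origin. The isomorphism $e\to A$ identifies $\tilde\Gamma\cap e$ with $A'\cap A$. Hence
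\begin{equation}\label{eq:equiv}
A'\text{ meets }A\text{ transversally}\iff\text{the origin is an ordinary point of }\Gamma .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Start from the tree of Proposition \ref{prop:exists}. By Lemma \ref{lem:deform} a), it deforms over a ball in the Siegel space. After shrinking the ball, it stays transverse to $\cC$. By Lemma \ref{lem:descent}, the curves $A$ and $A'$ are transversal for every surface of Picard number one in that ball.

Let $U'\subset\mathcal A_{1,d}$ be the set of surfaces containing a curve of class $4cH$ with an ordinary point of multiplicity $4k+2$ at the origin. This set is constructible. By \eqref{eq:equiv} and the previous paragraph, it is Zariski dense in the irreducible variety $\mathcal A_{1,d}$. So it contains a dense open set $U$.

Let $(B,H)\in U$ have Picard number one, and let $\Gamma_1$ be such a curve. We have
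\[
\Gamma\Gamma_1=16k(k+1)<(4k+2)^2 .
\]
So $\Gamma$ is a component of $\Gamma_1$. The two curves have the same class, hence are equal. We conclude by \eqref{eq:equiv}.
\end{proof}

\subsection{Examples}

When $c=1$, one grafting is enough, and $H=E_0+mE_1$. The first values are
\[
\begin{array}{|c|c|c|c|c|}
\hline
k&1&2&3&4\\ \hline
E_0E_1&1&1&2&2\\ \hline
m&1&3&3&5\\ \hline
\text{points of }A\cap A'&6&10&14&18\\ \hline
\end{array}
\]
Condition a) also covers the degrees $d=w(2wc^2\pm1)$ for all $w,c\ge1$, for instance $d=7,9,17,19$.

Here is a case covered by b) only. Take $k=152$, $c=6$ and $d=323$. Then $E_0E_1=E_1E_2=2$ and $E_0E_2=72$, and
\[
6H=E_0+3E_1+149E_2 .
\]
The curves $A$ and $A'$ meet in $610$ distinct points.

\begin{rem}
The size restrictions in Theorem \ref{thm:main} enter the construction through the inequality $E_0E_2>0$. For $d=5$ we have $k=9$ and $c=3$, and our formula gives $E_0E_2=0$. We do not know whether transversality holds for every $d$.
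\end{rem}

\section{The Seshadri curve and the bi-double cover}\label{sec:appl}

In this section $(B,H)\in U$ has Picard number one.

\subsection{The genus of the hyperelliptic curve $\Gamma$}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
The double cover $\tilde\Gamma\to A'\simeq\PP^1$ is branched over the $4k+2$ distinct points of $A\cap A'$. So $\tilde\Gamma$ is smooth of genus $2k$. It meets no exceptional curve other than $e$, hence $\Gamma$ is smooth away from the origin. The origin is an ordinary point by \eqref{eq:equiv}.
\end{proof}

\subsection{The Lagrangian immersion}

Let $\tilde B'\to X$ be the double cover branched over $\cC'=\cC-A+A'$, so that $\tilde B'$ is the blow-up of $B'$ at sixteen points. Let $\pi:V\to X$ be the normalization of $\tilde B\times_X\tilde B'$. This is the bi-double cover. Its three branch divisors are $A$, $A'$ and $\cC-A$. Put
\[
D=\tfrac12(A+A')=cL-kA .
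\]
Since $DA=DA'=D^2=2k$, the class $D$ is nef and big.

\begin{proof}[Proof of Theorem \ref{thm:lag}]
\textbf{Invariants.} The three branch divisors are smooth, and their sum has normal crossings by Theorem \ref{thm:main}. So $V$ is smooth. The invariants are computed as in \cite[Section 4.2]{RS1}. Write $\pi^*A=2C$ and $\pi^*A'=2C'$. The curves $C$ and $C'$ are smooth and transversal, with $C^2=C'^2=-2$ and $CC'=4k+2$.

The double cover $V\to\tilde B$ is ramified exactly along $C'$, and $V\to\tilde B'$ exactly along $C$. Above each of the other fifteen curves $A_p$ lie two $(-1)$-curves. Let $Z$ be the contraction of these thirty curves. Then $K_Z=C+C'$, so $K_Z^2=8k$.

The sheaf $\pi_*\mathcal O_V$ is the sum of $\mathcal O_X$, of $\mathcal O_X(-D)$, and of the two line bundles coming from $\tilde B$ and $\tilde B'$. Each of the last two has $h^1=2$ and $h^2=0$. For $\mathcal O_X(-D)$, vanishing and Riemann--Roch give $h^1=0$ and $h^2=k+2$. Thus $q=4$, $p_g=k+3$ and $\chi=k$.

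\textbf{The map is a Lagrangian immersion.} Let $\varphi:Z\to B$ and $\varphi':Z\to B'$ be the natural morphisms. Both are \'etale outside $C\cup C'$. The scheme-theoretic fibre of $\varphi$ over the origin is the smooth curve $C$. So $\ker d\varphi=T_C$ at every point of $C$. Likewise $\ker d\varphi'=T_{C'}$ at every point of $C'$.

At a point of $C\cap C'$, these two kernels are distinct lines by transversality. At a point of $C\setminus C'$, the map $\varphi'$ is locally a double cover ramified along $C$, so $d\varphi'$ is injective on $T_C$. The case of $C'\setminus C$ is symmetric. Therefore $(\varphi,\varphi')$ is an immersion.

A non-zero $2$-form on $X$ induces forms $\omega$ on $B$ and $\omega'$ on $B'$ with $\varphi^*\omega=\varphi'^*\omega'$. So the symplectic form $\omega-\omega'$ on $B\times B'$ vanishes on $Z$, as in \cite{BT}. Being immersed in an Abelian variety, $Z$ has a globally generated cotangent bundle and contains no rational curve. Thus $Z$ is minimal, and $K_Z$ is ample since $K_Z^2>0$.

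\textbf{Deformation classes.} Taking $c=1$ gives a surface for every $k$. Now fix $s\ge1$, and take $k=2\cdot9^s$ and $c=3^i$ with $0\le i\le s$. Then $d=k(k+1)/2c^2$ is an integer and condition a) holds. We have $D=cD_0$ with $D_0=L-\frac kcA$.

Every class of $\NS(X)$ has coefficients in $\frac12\ZZ$ with respect to $L$ and the $A_p$. If one coefficient is not an integer, then at least four of the coefficients of the $A_p$ are not integers \cite[Remarks 2.3 and 2.10]{GS}. Hence $D_0$ is primitive, and there is $\gamma\in H^2(X,\ZZ)$ with $D_0\gamma=1$.

Modulo torsion, the pull-back of $K_Z$ to $V$ is $c\,\pi^*D_0$, and its product with $\pi^*\gamma$ is $4c$. So the divisibility of $K_Z$ in $H^2(Z,\ZZ)/\text{torsion}$ is a multiple of $c$ and divides $4c$. It is a deformation invariant, and it determines $i$. We thus obtain $s+1$ deformation classes with the same $k$.
\end{proof}

\end{document}
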